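\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bi}{\mathbf i}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

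\begin{document}

\title[Oblivious Perturbations from a Nearly Logarithmic Seed]{Optimally Conditioned Oblivious Perturbations\\ from a Nearly Logarithmic Seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussian noise of size $\e$ brings the condition number of any $n\times n$ matrix down to $O(n/\e\delta)$ with probability $1-\delta$. Chenakkod, Derezi\'nski, Dong and Rudelson showed that $O(n\log n)$ random bits suffice for condition number $n\cdot\poly(1/\e)$ at fixed $\delta$, and asked how many bits are needed. We give an explicit perturbation that attains the full Gaussian bound $O(n/\e\delta)$. For fixed $\delta$ it uses $O(\log n\,(\log\log n)^3)$ random bits and can be applied to a vector in $n\polylog(n)$ time. Given a precomputed table of polynomial size, $O(\log(n/\delta))$ bits suffice. We prove that this number of bits and this condition number are both optimal up to constant factors.

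The construction controls the number of singular values below a threshold, and lowers the threshold in small steps that each need very little independence. A tree of nested sketches makes the cost of a step almost independent of the dimension.
\end{abstract}

\maketitle

\section{Introduction.}

Many matrix algorithms perform badly only on inputs that are close to singular. The smoothed analysis of Spielman and Teng \cite{ST} explains why such inputs are rare: a little random noise destroys them. An algorithm that tolerates a small backward error can add this noise on purpose, as is done in recent methods for diagonalization \cite{BGKS} and for linear systems \cite{DNR}. Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR} isolated the property that the noise must have. Below, $\|\cdot\|$ is the spectral norm and $\kappa(M)=\|M\|\|M^{-1}\|$.

\begin{definition}[\cite{CDDR}]
A random matrix $R\in\R^{n\times n}$ is a $(\kappa,\e,\delta)$-(well-conditioned oblivious) perturbation if every fixed $A\in\R^{n\times n}$ with $\|A\|=1$ satisfies
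\[
\Pb\big(\|R\|\le1\ \text{ and }\ \kappa(A+\e R)\le\kappa\big)\ge1-\delta .
\]
\end{definition}

A normalized Gaussian matrix achieves $\kappa=O(n/\e\delta)$, by a theorem of Sankar, Spielman and Teng \cite{SST}, but it consists of $n^2$ independent random numbers. Motivated by derandomization problems of B\"urgisser and Srivastava \cite{Simons}, the authors of \cite{CDDR} posed the following question.
\begin{center}
\emph{What is the least number of random bits from which such a perturbation can be generated?}
\end{center}
Sparse noise gives $\kappa=\poly(n)$ from $n^{1+\theta}$ bits for any fixed $\theta>0$ \cite{TV08}, and a quasi-polynomial $\kappa$ from $n\polylog(n)$ bits \cite{SSZ}. To our knowledge the best result so far is the main theorem of \cite{CDDR}. For $n\ge C\delta^{-5}$, it gives $\kappa=O(n/\e^3\delta^2)$ from $O(\delta^{-2}n\log n)$ bits.

\subsection{Main results.}
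We reduce the number of bits exponentially, and we recover the Gaussian dependence on all three parameters.

\begin{theorem}\label{t:main}
For all $n\ge3$ and $\delta\in(0,1/2]$ there is an explicit $n\times n$ random matrix $R$, generated from
\[
O\big(\log(n)\cdot\log^3(\log(n)/\delta)\big)+\polylog(1/\delta)
\]
random bits, which for every $\e\in(0,1)$ is a $(\kappa,\e,\delta)$-perturbation with $\kappa=O(n/\e\delta)$. Given these bits, $R$ and $R^T$ can be applied to a vector in $n\cdot\poly(\log(n)/\delta)$ arithmetic operations.
\end{theorem}

Restricting the seed to a suitable fixed list gives the optimal order of bits, and answers the question up to a constant factor.

\begin{theorem}\label{t:optimal}
There are absolute constants $C,c>0$ such that the following hold for $n\ge3$, $\delta\in(0,1/2]$ and $\e\in(0,1)$.
\begin{enumerate}[(i)]
\item There is a $(Cn/\e\delta,\e,\delta)$-perturbation, not depending on $\e$, that uses at most
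\[
\log_2(n^2/\delta)+\log_2\log(n/\delta)+C
\]
random bits.
\item Every $(\kappa,\e,\delta)$-perturbation with $\kappa<\infty$ uses at least $\log_2(\lfloor n/2\rfloor/\delta)$ random bits.
\item If $n\ge C$ and $\e,\delta\le c$, then every $(\kappa,\e,\delta)$-perturbation has $\kappa\ge cn/\e\delta$.
\end{enumerate}
\end{theorem}

Bits are counted in the worst case. The perturbation in (i) picks a random entry from a table of $O(\delta^{-1}n^2\log(n/\delta))$ seeds for Theorem \ref{t:main}. A random table works with high probability, for all inputs simultaneously, but we do not know how to construct one deterministically in polynomial time. For fixed $\delta$, the explicit construction thus misses the optimal number of bits by a factor $(\log\log n)^3$. We have not tried to optimize the constants or the exponents hidden in $\poly$ and $\polylog$, which are large.

\subsection{Application: Linear systems with few random bits.}
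A vector $x$ solves $Ax=b$ with backward error $\e$ if $\tilde Ax=b$ for some $\tilde A$ with $\|\tilde A-A\|\le\e\|A\|$. Derezi\'nski, Nakatsukasa and Rebrova \cite{DNR} find such a vector deterministically from $O(\log(2\kappa(A))/\e)$ products with $A$ and $A^T$. Running their method with accuracy $\e/3$ on $A+(\e/3)R$ gives the following.

\begin{corollary}\label{c:linear}
Let $\|A\|=1$ and $\e\in(0,1)$. In exact arithmetic, $Ax=b$ can be solved to backward error $\e$ with probability $0.9$, using $O(\log(n/\e)/\e)$ products with $A$ and $A^T$ and $O(\log n\,(\log\log n)^3)$ random bits. The perturbation adds $n\polylog(n)$ operations to each product.
\end{corollary}

The corresponding bound in \cite{CDDR} is $O(n\log n)$ bits. Derezi\'nski, Mahoney, Meyer and Musco \cite{DMMM} proved that deterministic algorithms need $\Omega(n)$ products even for $\e=1/2$. One can always try all seeds and keep the output that minimizes $\|Ax-b\|/\|x\|$, so an algorithm with $t$ products needs $\log_2(n/t)-O(1)$ random bits. Hence, for fixed $\e\le1/2$, the number of bits in Corollary \ref{c:linear} is optimal up to the factor $(\log\log n)^3$.

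\subsection{Further discussion of related work.}
Colbrook \cite{Colbrook} recently gave a deterministic algorithm for pseudospectral shattering. His perturbation is computed from the input in nearly cubic time, so it is not oblivious. In \cite[Theorem 4.2]{DMMM}, a Gaussian matrix with a moderate shift is shown to have a singular value below $t/\sqrt n$ with probability $\Omega(t^2)$, which already forces $\kappa=\Omega(n)$. Theorem \ref{t:optimal}(iii) requires probability $\Omega(t)$, and we prove this by adapting an argument of Rudelson and Vershynin \cite{RV}. The passage from Theorem \ref{t:main} to Theorem \ref{t:optimal}(i) is Newman's subsampling argument \cite{Newman}.

Several ingredients of the construction have earlier sources. Lowering a spectral parameter while adding noise is the method of characteristics for free convolution \cite{Biane,vSW}. Our expansion of the resolvent is related to the non-backtracking expansions of \cite{FS}. Our mixing families are quantum expanders, obtained from property (T) following Margulis \cite{Margulis} and Hastings and Harrow \cite{HH}. The sketches are block versions of CountSketch, analyzed by second moments as in \cite{NN}. Reducing the dimension in stages to save random bits is an idea used by Kane, Meka and Nelson \cite{KMN}.

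\section{Overview of the Techniques.}

Write $s_n(M)$ for the smallest singular value of $M\in\R^{n\times n}$. Theorem \ref{t:main} follows by applying the next statement to $M=A/\e$.

\begin{theorem}\label{t:technical}
There is a random matrix $R$, with the bit complexity and running time stated in Theorem \ref{t:main}, such that for every $M\in\R^{n\times n}$, of any norm,
\[
\Pb\big(\|R\|\le1\ \text{ and }\ s_n(M+R)\ge c\delta/n\big)\ge1-\delta .
\]
\end{theorem}

The proof in \cite{CDDR} takes a union bound over exponentially many vectors. This needs events of probability $e^{-cn}$, and hence $\Omega(n)$ bits. We work instead with a smooth count of the singular values below $\omega$,
\[
D_\omega(M)=\Tr\,\omega^2(\omega^2I+M^TM)^{-1}.
\]
Call a square matrix $M$ \emph{$(\rho,\eta)$-regular} if $D_\omega(M)\le\rho\omega$ for all $\omega\ge\eta$. Here $\rho$ bounds the density of the singular values, and about $m=\rho\eta$ of them are left uncontrolled. Every $n\times n$ matrix is $(n,1)$-regular.

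Up to normalization, our perturbation is a sum $R_1+R_2$. The matrix $R_1$ makes any input $(2n,\eta)$-regular with $n\eta=\poly(\log\log n,\log(1/\delta))$. The remaining singular values are so few that $R_2$ can treat them with a small Gaussian matrix.

\subsection{Lowering the scale.}
Heuristically, adding an $r\times r$ Gaussian matrix with entries of variance $\zeta/\rho$ lowers $\eta$ by $\zeta$ and leaves $\rho$ unchanged. When $\zeta$ is a small fraction of $\eta$, the new resolvent is close to a low-degree polynomial in the noise. So the Gaussian matrix can be replaced by a sum of fixed matrices with signs of limited independence. We halve $\eta$ about $\log n$ times, and most halvings must increase $\rho$ by only a factor $1+O(1/\log n)$. At this accuracy a halving costs $O((\log\log n)^3)$ bits, provided the dimension $r$ is at most $m\polylog(n)$.

\subsection{A tree of sketches.}
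To keep the dimension close to $m$, we use noise of the form $S^TYT$, where $S$ and $T$ are short random matrices. When all the inverses exist,
\begin{equation}\label{eq:woodbury}
T(M+S^TYT)^{-1}S^T=(\hat M+Y)^{-1},\qquad\text{where }\hat M=(TM^{-1}S^T)^{-1}.
\end{equation}
Thus $Y$ faces a smaller instance of the same problem. The difficulty is to transfer its success back to $M+S^TYT$, whose singular vectors depend on $S$ and $T$.

New sketches of $\R^n$ for each halving would cost $\log^2n$ bits in total. However, a sketch to dimension $m2^{O(b)}$ stays valid for $b$ halvings, and a further sketch inside it costs only $O(b)$ bits. We therefore arrange the sketches in a tree of depth $O(\log\log n)$, each level of which costs $O(\log n)$ bits.

\subsection{Outline of the paper.}
Section \ref{s:prelim} collects standard tools and Section \ref{s:model} defines the perturbation. Section \ref{s:mixing} treats mixing families and sketches. Section \ref{s:scale} analyzes one halving, and Section \ref{s:lift} transfers regularity through a sketch. Theorem \ref{t:technical} is proved in Section \ref{s:main} and Theorem \ref{t:optimal} in Section \ref{s:optimal}.

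\section{Preliminaries.}\label{s:prelim}

\subsection{Notation.}
All matrices are real. We write $\sigma_1(B)\ge\sigma_2(B)\ge\cdots$ for the singular values of $B$, $\|B\|_F$ for the Frobenius norm, $\langle\cdot,\cdot\rangle$ for its inner product, and $\|B\|_{S_k}$ for the Schatten norm. The trace is $\Tr$ and the normalized trace is $\tr$. A random matrix $T$ is \emph{isotropic} if $\E\,T^TT=I$. An inequality in a vector $u$ holds \emph{up to codimension $b$} if it holds on a subspace of codimension at most $b$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\subsection{Counting small singular values.}
Let $\phi(x)=x/(1+x)$. For a matrix $B$ of any shape put $d_\omega(B)=\Tr\phi(\omega^2B^TB)$. Then $d_\omega(B)=d_\omega(B^T)$ and $D_\omega(M)=d_\omega(M^{-1})$, and both quantities increase with $\omega$.

\begin{lemma}\label{l:basic}
Let $\omega>0$.
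\begin{enumerate}[(a)]
\item $D_\omega(M+E)\le D_\omega(M)+\rank E$ and $D_\omega(M+E)^{1/2}\le D_\omega(M)^{1/2}+\|E\|_F/\omega$.
\item The matrix $Z=\omega B(I+\omega^2B^TB)^{-1}$ satisfies $\|Z\|\le1$, $\|Z\|_F^2\le d_\omega(B)$ and, for every $T$,
\[
d_\omega(TB)\le d_\omega(B)+\Tr Z^T(T^TT-I)Z .
\]
\item If $d_\omega(B)\le j/2$, then $B=B_0+B_1$ with $\rank B_0\le j$, $\|B_1\|\le1/\omega$ and $\|B_1\|_F^2\le j/\omega^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from interlacing and from Mirsky's inequality, since $s\mapsto\omega/\sqrt{\omega^2+s^2}$ is $(1/\omega)$-Lipschitz. Part (b) is the tangent inequality at $X=\omega^2B^TB$ for the concave function $\Tr\phi(X)$. For (c), let $B_0$ carry the singular values that exceed $1/\omega$.
\end{proof}

\begin{definition}
Let $Y$ be an $r\times r$ random matrix with finitely many values. We write $Y:(\rho,\eta)\to(\rho',\eta')$ \emph{with error $p$} if, for every $(\rho,\eta)$-regular $M\in\R^{r\times r}$, the matrix $M+Y$ is $(\rho',\eta')$-regular with probability at least $1-p$.
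\end{definition}

Such arrows compose when independent matrices are added, and their errors add.

\begin{remark}\label{r:generic}
All our perturbations take finitely many values, and regularity and lower bounds on $s_n$ are closed conditions. So it suffices to prove our statements for a dense set of regular matrices $M$. Regularity only involves the compact range $\eta\le\omega\le r/\rho$, so increasing all singular values slightly moves $M$ into the interior of the regular set. We may therefore assume that $M$ and all its perturbed values are invertible.
\end{remark}

\subsection{Limited independence and measure concentration.}
One can generate $N$ uniform, $k$-wise independent strings of length $s$ from $O(k(s+\log N))$ bits by evaluating a random polynomial \cite{Vadhan}. For a word $\bi=(i_1,\dots,i_j)$ we write $|\bi|=j$ and $\xi_\bi=\xi_{i_1}\cdots\xi_{i_j}$. A word is \emph{simple} if its letters are distinct.

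\begin{lemma}\label{l:bonami}
Let $k\ge2$ be even and let the signs $\xi_i$ be $kj$-wise independent. For matrices $X_\bi$ indexed by the simple words of length $j$,
\[
\Big(\E\Big\|\sum_\bi\xi_\bi X_\bi\Big\|_F^k\Big)^{1/k}\le(kj)^{j/2}\Big(\sum_\bi\|X_\bi\|_F^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
The expectation is that of a polynomial of degree $kj$, so we may take the signs independent. By Cauchy--Schwarz, the second moment is at most $j!\sum\|X_\bi\|_F^2$. Bonami's inequality \cite[Theorem 9.21]{OD} for each entry, followed by Minkowski's inequality, costs a further factor $(k-1)^{j/2}$ in the $L_k$ norm.
\end{proof}

We use two more facts about independent signs $\xi_i$ and $k\ge2$. Talagrand's inequality \cite{Talagrand} gives
\begin{equation}\label{eq:talagrand}
\|f(\xi)\|_{L_k}\le\E f(\xi)+C\sqrt k\,\|f\|_{\mathrm{Lip}}\qquad\text{for convex }f\ge0 .
\end{equation}
If $r\times r$ matrices $X_i$ satisfy $\sum X_iX_i^T\preceq I$ and $\sum X_i^TX_i\preceq I$, the noncommutative Khintchine inequality \cite{LP} gives
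\begin{equation}\label{eq:khintchine}
\E\Big\|\sum_i\xi_iX_i\Big\|_{S_k}\le C\sqrt k\,r^{1/k}.
\end{equation}

\begin{lemma}\label{l:dense}
Let $L\le r\le2^L$ be integers, and let $T\in\R^{r\times n}$ have $4L$-wise independent uniform entries $\pm r^{-1/2}$. Each of the following holds with probability at least $1-2^{-L}$.
\begin{enumerate}[(a)]
\item $\|TX\|\le C(\|X\|+\|X\|_F/\sqrt r)$, for a fixed matrix $X$.
\item $\|Tx\|\ge\|x\|/2$ for all $x$ in a fixed subspace of dimension $d$, provided $r\ge C(d+L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the columns of $U$ be an orthonormal basis of the subspace, and suppose first that the entries are independent. The $L_{2L}$ norm of $\|TX\|$ obeys the bound in (a), by Chevet's inequality \cite[Section 8.7]{Vershynin} and \eqref{eq:talagrand}. The $L_{2L}$ norm of $\|U^TT^TTU-I\|$ is at most $C\sqrt{(d+L)/r}$ by \cite[Theorem 4.6.1]{Vershynin}. Both matrices have rank at most $r$, so replacing the spectral norm by the $S_{2L}$ norm costs a factor $r^{1/(2L)}\le2$. The $2L$th powers of these Schatten norms are polynomials of degree at most $4L$ in the entries. So the bounds persist under $4L$-wise independence, and Markov's inequality finishes the proof.
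\end{proof}

\subsection{A discretized Gaussian matrix.}

\begin{lemma}\label{l:gauss}
For all $r\ge1$ and $\delta\in(0,1)$, one can generate an $r\times r$ matrix $Z$ with $\|Z\|\le1$ from $O(r^2\log^2(2r/\delta))$ bits, in time $\poly(r,\log(1/\delta))$, such that $\Pb(s_r(M+Z)<c\delta/r)\le\delta$ for every $M$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_u$, where $u=\lceil\log_2(3/\delta)\rceil$, be independent standard Gaussian matrices divided by $8\sqrt r$. Then $\Pb(\|G_i\|>1/2)\le1/2$, and $\Pb(s_r(M+G_i)\le t)\le Crt$ by \cite[Theorem 3.3]{SST}. Discretizing the quantile function with $O(\log(2r/\delta))$ bits per entry gives matrices $\tilde G_i$ such that, with probability $1-\delta/3$, $\|\tilde G_i-G_i\|\le c\delta/r$ for all $i$. Let $Z$ be the first $\tilde G_i$ of norm at most $1$, or zero if there is none. The failure probability is at most $\delta/3+2^{-u}+\sum_i2^{1-i}\cdot2Cc\delta$, which is at most $\delta$ for small $c$.
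\end{proof}

\section{Oblivious Perturbation Model.}\label{s:model}

The model uses an absolute integer $a\ge100$, fixed in Proposition \ref{p:lift}, and an absolute constant $C_*\ge1$, fixed in Proposition \ref{p:block}. Throughout, $K$ is a power of two that exceeds a sufficiently large constant depending on these two, and $L=\log_2K$.

\subsection{Building blocks.}

\begin{definition}
Let $r$ be a power of two, $0<\lambda\le1/2$ and $\mu=\max\{\lambda,1/r\}$. An \emph{$(r,\lambda)$-mixing family} is a list $P_1,\dots,P_N$ of $r\times r$ signed permutation matrices, with $N\ge\mu^{-2}$ a power of two, that has the following properties. If $P,\tilde P$ are independent uniform members of the list and $U$ is either $P$ or $P^T\tilde P$, then for all $X\in\R^{r\times r}$,
\begin{align}
\|\E\,P^TXP-\tr(X)I\|_F&\le\lambda\|X\|_F,\label{eq:M1}\\
\|\E\,UXU\|_F&\le\mu\|X\|_F,\label{eq:M2}\\
\E\langle U,X\rangle^2&\le\mu^2r\|X\|_F^2.\label{eq:M3}
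\end{align}
\end{definition}

By taking adjoints, \eqref{eq:M1} also holds for $PXP^T$. We always use the explicit families of Lemma \ref{l:mixing}, which have $N\le\lambda^{-C}$.

\begin{definition}
Let $h\le r\le n$ be powers of two, $1\le m\le r$ and $d=hn/r$. Let
\[
T_1=[\,\xi_1U_1,\ \dots,\ \xi_dU_d\,],
\]
where the $\xi_i$ are $4$-wise independent signs and, independently of them, the $U_i$ are pairwise independent uniform members of an $(r/h,m/(2n))$-mixing family. An \emph{$r\times n$ sketch with parameters $(h,m)$} is obtained by stacking $h$ pairwise independent copies $T_1,\dots,T_h$ vertically and dividing by $\sqrt h$.
\end{definition}

A sketch $T$ is isotropic, satisfies $\|T\|^2\le hn/r$, and uses $O(\log(2hn/m))$ bits.

\begin{definition}\label{d:block}
Let $r$ be a power of two, and let $m=\rho\eta$ satisfy $L^{30}\le m\le r\le K^{a+1}m$. Put $k=2$ if $m\ge K^{12}$ and $k=2L$ otherwise, and put
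\[
\tau=\min\{m,K^{12}\},\qquad q=(a+13)L,\qquad J=24k(q+1),\qquad\nu=C_*(r/m)^{1/20}.
\]
Let $W_1,\dots,W_J$ be independent copies of
\begin{equation}\label{eq:W}
W=N^{-1/2}\sum_{i=1}^N\xi_iP_i,
\end{equation}
where $(P_i)$ is an $(r,2^{-q})$-mixing family and the signs $\xi_i$ are $k(q+1)$-wise independent. Set $V=(2J)^{-1/2}\sum_u(1+\tau^{-1/3})^{(1-u)/2}W_u$. The \emph{$r\times r$ halving block for $(\rho,\eta)$} is
\[
Y=\eta\sqrt{r/m}\;V\Big(I-\Big(\frac{V^TV}{\nu^2JN}\Big)^{20}\Big)^{(JN)^{20}},
\]
and its \emph{output density} is $\rho^+=\big(1+\tau^{-1/4}+\frac m{10r}\big)\rho$.
\end{definition}

The last factor in $Y$ only serves to suppress the few singular values of $V$ that exceed $\nu$.

\subsection{The multiscale perturbation $R_1$.}\label{s:R1}
Let $n$ be a power of two. Let $K$ be the least power of two exceeding $(C_0\log(n)/\delta)^2$, where $C_0$ is a large constant. Assume $n\ge2L^{30}$; other values of $n$ are treated in Section \ref{s:main}. Let $\ell$ be the largest integer with $n2^{-\ell}\ge L^{30}$, and set
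\[
\eta_t=2^{-t},\qquad L_j=(a+1)^jL,\qquad K_j=2^{L_j}.
\]
The nodes of height $j$ of our tree are the nonempty sets $[iL_j,(i+1)L_j)\cap\{0,\dots,\ell-1\}$ with $i$ an integer. The children of such a node are the nodes of height $j-1$ that it contains, and the root is the lowest node equal to $\{0,\dots,\ell-1\}$. There are at most $4\ell$ nodes. A node $v$ of height $j$ with first element $t$ has dimension
\[
r_v=\min\{n,\ K_j^a\,n\eta_t\}.
\]
It is \emph{compressed} if $r_v<n$. Children of compressed nodes are compressed, and the root is not.

We define $r_v\times r_v$ matrices $Y_v$ recursively, using independent randomness everywhere. For a leaf $v$, let $Y_v$ be a sum of halving blocks, one at scale $\eta_t$ for each $t\in v$. For any other node, let
\[
Y_v=\sum_{w\text{ child of }v}S_w^TY_wT_w .
\]
If $w$ is not compressed, $S_w=T_w=I$. Otherwise $S_w,T_w$ are $r_w\times r_v$ sketches, with $h=4K$ if $w$ is a leaf and $h=1$ if it is not. We set $R_1=Y_{\mathrm{root}}$.

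The parameters $\rho$ and $m$ come from a deterministic schedule. Traverse the tree depth first, in increasing order of $t$, starting with $\rho=n$.
\begin{itemize}
\item A halving block uses the current $\rho$ and then replaces it by $\rho^+$.
\item On entering a compressed node of height $j$ with first element $t$, give its sketches the parameter $m=\rho\eta_t$, and then multiply $\rho$ by $1+K_j^{-1/2}$.
\item On leaving that node, multiply $\rho$ by $1+K_j^{-1/2}$ again.
\end{itemize}

\subsection{The low-rank perturbation $R_2$.}\label{s:R2}
Let $\eta=\eta_\ell$, $m=2n\eta$ and $r=\lceil C_1m\rceil$, where $C_1$ is a large absolute constant. Thus $r=\Theta(L^{30})$. Let $S,T\in\R^{r\times n}$ be as in Lemma \ref{l:dense} and $Z\in\R^{r\times r}$ as in Lemma \ref{l:gauss}, independent of each other and of $R_1$. We set $R_2=\eta\,S^TZT$.

\section{Mixing Families and Sketches.}\label{s:mixing}

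\begin{lemma}\label{l:mixing}
For every power of two $r$ and every $\lambda\in(0,1/2]$ there is an explicit $(r,\lambda)$-mixing family with $N\le\lambda^{-C}$. Each member can be applied to a vector in $r\polylog(r/\lambda)$ operations.
\end{lemma}

\begin{proof}
Write $r=du$, where $u$ is a power of $8$ and $1/\mu\le d<8/\mu$. We first find a list of $u\times u$ signed permutation matrices that satisfies \eqref{eq:M1}. This is trivial if $u=1$.

Otherwise, let $\F$ be a quotient field of $\F_2[x]$ with $|\F|^3=u$. The group $SL_3(\F_2[x])\ltimes\F_2[x]^3$ has property (T), because it is a lattice in the corresponding group over the local field $\F_2((1/x))$; see \cite[Sections 1.4 and 1.7]{BHV}. It acts $2$-transitively on $\F^3$ by affine maps. Under conjugation by the resulting permutation matrices, the invariant matrices are therefore spanned by $I$ and $X_0=\mathbf 1\mathbf 1^T-I$.

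Fix a finite generating set of the group. By property (T), the Frobenius distance of any $X$ from this span is at most $C\max_g\|g^TXg-X\|_F$, where $g$ runs over the generators. Adjoin a diagonal sign matrix $g_0$ of trace zero. It satisfies $\|g_0^TX_0g_0-X_0\|_F\ge\|X_0\|_F$. Hence every traceless $X$ is moved by at least $c\|X\|_F$ by one of these matrices. Add their inverses, and add copies of $I$ until these form at least half of a list whose length is a power of two. Averaged conjugation by this list has norm at most $1-c$ on traceless matrices. So the products $P'$ of $O(\log(1/\lambda))$ members satisfy \eqref{eq:M1}.

Next, let $Q$ range over the $d^2$ matrices $e_z\mapsto(-1)^{y\cdot z}e_{z+x}$, where $x,y\in\F_2^{\log_2d}$. They form an orthogonal basis of $\R^{d\times d}$, so
\[
\E\,Q^TXQ=\tr(X)I,\qquad\E\,QXQ=X^T/d .
\]
Our family consists of all products $P=Q\otimes P'$. The first identity gives \eqref{eq:M1}. Conditionally on $P'$, the second identity gives \eqref{eq:M2}, since partial transposition preserves the Frobenius norm. For fixed $P'$, the $d^2$ matrices $Q\otimes P'$ are mutually orthogonal with squared Frobenius norm $r$, so Bessel's inequality gives \eqref{eq:M3}. The last two arguments also apply to $P^T\tilde P$, because $Q^T\tilde Q$ is distributed as $Q$ up to sign.
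\end{proof}

\begin{lemma}\label{l:sketch}
Let $T$ be an $r\times n$ sketch with parameters $(h,m)$. Let $Z$ have $n$ rows, $\|Z\|\le1$ and $\|Z\|_F^2\le D$, where $D\ge m$. Put $E=Z^T(T^TT-I)Z$, and let $b$ be the number of eigenvalues of $E$ below $-1/K$. Then
\[
\E(\Tr E)^2\le\frac{2m^2D}r,\qquad\E\,b\le\frac{3K^2D^2}r,\qquad\text{and, if $h=4K$,}\quad\E\,b\le\frac{CK^8D^3}{r^2}.
\]
\end{lemma}

\begin{proof}
Let $r'=r/h$ and $H=ZZ^T$, so that $\|H\|_F^2\le\Tr H\le D$. The mixing family satisfies $\mu\le m/r'$ and $\lambda d\le m/r'$. The matrix $E$ is the average of the pairwise independent, centered matrices $E_s=Z^T(T_s^TT_s-I)Z$.

The matrix $F=T_1^TT_1-I$ has zero diagonal blocks and off-diagonal blocks $\xi_i\xi_jU_i^TU_j$. By \eqref{eq:M3},
\[
\E(\Tr E_1)^2=4\sum_{i<j}\E\langle U_i^TU_j,H_{ij}\rangle^2\le2\mu^2r'\|H\|_F^2\le2m^2D/r'.
\]
Dividing by $h$ gives the first bound.

The $i$th diagonal block of $\E FHF$ is $\sum_{j\ne i}\E\,U_i^TU_jH_{jj}U_j^TU_i$. For $i\ne j$, its $(i,j)$ block is $\E\,U_i^TU_jH_{ji}U_i^TU_j$. Apply \eqref{eq:M1} to the former and \eqref{eq:M2} to the latter. This writes $\E FHF$ as a diagonal matrix of norm at most $D/r'$ plus a matrix of Frobenius norm at most $(\lambda d+\mu)\|H\|_F\le2m\sqrt D/r'$. Since $E_1^2=Z^TFHFZ$,
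\[
\Tr\E E_1^2\le3D^2/r',\qquad\|\E E_1^2\|_F\le3D^{3/2}/r'.
\]
Hence $\E\,b\le K^2\E\|E\|_F^2\le3K^2D^2/r$.

Now let $h=4K$, and let $\Pi_s$ be the spectral projection of $E_s$ onto the eigenvalues below $-1/(2K)$. Then $\Pi_s\preceq4K^2E_s^2$. Since $E_s\succeq-I$,
\[
E\succeq-\frac1{2K}I-\frac1{4K}\sum_s\Pi_s .
\]
So $b$ is at most the number of eigenvalues of $\sum_s\Pi_s$ above $2$. Choose an orthonormal basis of the range of each $\Pi_s$. The Gram matrix of all these vectors has the same nonzero eigenvalues as $\sum_s\Pi_s$, and its squared Frobenius distance from $I$ is $\sum_{s\ne s'}\Tr\Pi_s\Pi_{s'}$. This sum is therefore at least $b$. By pairwise independence, $\E\,b\le16K^4h^2\|\E E_1^2\|_F^2\le CK^8D^3/r^2$.
\end{proof}

\section{Lowering the Scale.}\label{s:scale}

This section proves the following property of the halving block.

\begin{proposition}\label{p:block}
For a suitable $C_*$ and all large $K$, the matrix $Y$ of Definition \ref{d:block} satisfies $Y:(\rho,\eta)\to(\rho^+,\eta/2)$ with error $1/K$. Moreover, $\|Y\|\le C_*\eta(r/m)^{11/20}$ always.
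\end{proposition}

We begin with a single summand $W$ and a single scale, normalized to $\omega=1$.

\begin{lemma}\label{l:step}
Let $k\ge2$ be even, $q\ge1$ and $\theta=1/(24k(q+1))$, and let $W$ be as in \eqref{eq:W}. Let $M\in\R^{r\times r}$ satisfy $D:=D_1(M)\le\bar D\le2r$, and let $\beta^2\le\theta r/\bar D$. Put $\Delta=\beta^2D/r$ and $\alpha=\mu r/\bar D$. For $0<\gamma\le1$, with probability at least $1-(C\alpha/\gamma)^k$,
\[
D_{1-\Delta}(M+\beta W)\le(1-\Delta)(D+C\gamma\bar D).
\]
\end{lemma}

\begin{proof}
We may assume $\alpha\le\gamma/10$, so $\bar D\ge1/\alpha\ge10$. Note that $\Delta\le\theta$. Let
\[
\cJ(M)=\begin{pmatrix}0&M\\-M^T&0\end{pmatrix},\qquad G=(I+\cJ(M))^{-1},\qquad H=G^TG=GG^T\preceq I .
\]
Both diagonal blocks of $G$, and both of $H$, have trace $D$. Put $E_i=\beta N^{-1/2}\cJ(P_i)$ and $\Sigma(X)=\sum_iE_i^TXE_i$. By \eqref{eq:M1} and \eqref{eq:M2},
\begin{equation}\label{eq:Sigma}
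\Sigma(X)=\beta^2\,\E\begin{pmatrix}PX_{22}P^T&-PX_{21}P\\-P^TX_{12}P^T&P^TX_{11}P\end{pmatrix}
=\beta^2\diag\big(\tr(X_{22})I,\ \tr(X_{11})I\big)+\mathcal E(X),
\end{equation}
where $\|\mathcal E(X)\|_F\le\beta^2\mu\|X\|_F\le\theta\alpha\|X\|_F$.

\smallskip\emph{Step 1: removing a small subspace.}
Consider orthogonal projections $Q$ of rank $p\le\bar D$ such that $\Tr Q\Sigma(H+Q)\ge3\theta p$, and choose one of maximal rank. By \eqref{eq:Sigma},
\[
3\theta p\le2\theta p+3\theta\alpha\sqrt{p\bar D},\qquad\text{so}\qquad p\le9\alpha^2\bar D\le\bar D-1 .
\]
Let $\Pi=I-Q$. Since $\Sigma$ preserves positivity, maximality gives $\Pi\Sigma(H+Q)\Pi\preceq3\theta I$; otherwise we could add a vector to the range of $Q$. Define
\[
A_i=\Pi E_i\Pi,\qquad\Sigma'(X)=\sum_iA_i^TXA_i=\Pi\Sigma(\Pi X\Pi)\Pi .
\]
Since $\Pi H\Pi\preceq2(H+Q)$, we obtain $\Sigma'(H)\preceq\vartheta I$, where $\vartheta=6\theta=1/(4k(q+1))$.

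\smallskip\emph{Step 2: sums over words.}
For a word $\bi$ of length $j\ge0$, let $G_\bi=GA_{i_1}G\cdots A_{i_j}G$. The $A_i$ are antisymmetric, so summing out one letter at a time, from either end, gives
\begin{equation}\label{eq:words}
\sum_{|\bi|=j}G_\bi^TG_\bi\preceq\vartheta^jH,\qquad\sum_{|\bi|=j}G_\bi G_\bi^T\preceq\vartheta^jH,\qquad\sum_{|\bi|=j}\|G_\bi\|_F^2\le2\bar D\vartheta^j .
\end{equation}
By \eqref{eq:M3}, $\sum_i(\Tr A_iX)^2\le2\beta^2\mu^2r\|X\|_F^2\le2\theta\alpha^2\bar D\|X\|_F^2$. Use this for the first letter and \eqref{eq:words} for the others. For $j\ge1$ and any matrix $O$ with $\|O\|\le1$, we get
\begin{equation}\label{eq:traces}
\sum_{|\bi|=j}(\Tr OG_\bi)^2\le\alpha^2\bar D^2\vartheta^j .
\end{equation}

Put $\Psi_\emptyset=\Sigma'(G)-\Delta I$, and $\Psi_\ba=\Sigma'(G_\ba)$ for nonempty words $\ba$. We claim that $\Psi_\ba=\Psi'_\ba+\Psi''_\ba$, where for all $j\geq0$
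\begin{equation}\label{eq:Psi}
\sum_{|\ba|=j}\|\Psi'_\ba\|^2\le C\alpha^2\vartheta^j,\qquad\sum_{|\ba|=j}\|\Psi''_\ba\|_F^2\le C\alpha^2\bar D\vartheta^j .
\end{equation}
For $j\ge1$, split $\Sigma(\Pi G_\ba\Pi)$ as in \eqref{eq:Sigma}. Bound the first part by \eqref{eq:traces} and $\beta^2/r\le1/\bar D$, and the second by \eqref{eq:words}. For $j=0$, the diagonal blocks of $\Pi G\Pi$ have traces within $2p$ of $D$. So we may take $\Psi''_\emptyset=\Pi\mathcal E(\Pi G\Pi)\Pi-\Delta Q$, and then $\|\Psi'_\emptyset\|\le2\beta^2p/r$. Both bounds now follow from $p\le9\alpha^2\bar D$.

\smallskip\emph{Step 3: an approximate inverse.}
Let $A=\sum_i\xi_iA_i$, and let $\Gamma_j=\sum\xi_\bi G_\bi$, summed over the simple words of length $j$. Thus $\Gamma_0=G$; set $\Gamma_{-1}=0$. In the product $A\Gamma_j$, the new letter $i$ either does not occur in $\bi$, or splits it as $\bi=(\ba,i,\bb)$. This gives
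\begin{equation}\label{eq:recursion}
A\Gamma_j=G^{-1}\Gamma_{j+1}-\Delta\Gamma_{j-1}+\Xi_j,
\end{equation}
where $\Xi_0=0$ and
\[
\Xi_j=\sum_{\substack{|\ba|+|\bb|=j-1\\ \ba\bb\text{ simple}}}\xi_{\ba\bb}\Big(-\Psi_\ba G_\bb+\sum_{i\in\ba\bb}A_i^TG_\ba A_iG_\bb\Big).
\]
Separate the terms according to $|\ba|$ and, in the inner sum, the position of $i$ in $\ba\bb$. This writes $\Xi_j$ as a sum of $j^2$ polynomials of degree $j-1$ of the form in Lemma \ref{l:bonami}.

In each of these polynomials, the squared Frobenius norms of the coefficients sum to at most $C\alpha^2\bar D\vartheta^{j-1}$. For the coefficients $\Psi_\ba G_\bb$ this follows from \eqref{eq:Psi}, using the third bound in \eqref{eq:words} for $\Psi'_\ba$ and the second for $\Psi''_\ba$. For the others, note that $\|A_i\|^2\le\beta^2/N\le\alpha$. If $i$ is a letter of $\ba$, sum over $\bb$ first, by the second bound in \eqref{eq:words}. If $i$ is a letter of $\bb$, bound the leftmost $A_i^T$ by its norm and sum over $\ba$ first, by the first bound. In both cases the third bound handles the remaining sum.

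Since $k(q+1)\vartheta=1/4$, Lemma \ref{l:bonami} shows that $\|\Xi_j\|_F$ has $L_k$ norm at most $Cj^22^{-j}\alpha\bar D^{1/2}$ for $j\le q$. In the same way, $\|\Gamma_q\|_F$ and $\|G^{-1}\Gamma_{q+1}\|_F$ have $L_k$ norms at most $C2^{-q}\sqrt r\le C\alpha\bar D^{1/2}$; for the latter we use $\sum_iA_i^TA_i\preceq\beta^2I$. Let $\Gamma=\sum_{j=0}^q(-1)^j\Gamma_j$. By \eqref{eq:recursion}, the following product telescopes:
\[
(G^{-1}+A-\Delta I)\Gamma=I+\Xi,\qquad\Xi=(-1)^q(G^{-1}\Gamma_{q+1}-\Delta\Gamma_q)+\sum_{j=1}^q(-1)^j\Xi_j .
\]
So $\|\Xi\|_F$ has $L_k$ norm at most $C\alpha\bar D^{1/2}$. By \eqref{eq:traces} and Lemma \ref{l:bonami}, $\Tr\Gamma-2D$ has $L_k$ norm at most $\alpha\bar D$. Hence, with probability at least $1-(C\alpha/\gamma)^k$,
\[
\|\Xi\|_F\le\gamma\bar D^{1/2}\qquad\text{and}\qquad\Tr\Gamma\le2D+\gamma\bar D .
\]

\emph{Step 4: conclusion.}
Let $G'=(G^{-1}+A-\Delta I)^{-1}$ and $t=\Tr G'$. As $\cJ(M)+A$ is antisymmetric, $\|G'\|\le2$ and $t=(1-\Delta)\|G'\|_F^2$. On the event above, the identity $G'=\Gamma-G'\Xi$ gives
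\[
t\le2D+\gamma\bar D+\gamma\sqrt{2t\bar D}.
\]
This yields first $t\le C\bar D$, and then $t\le2D+C\gamma\bar D$. Finally, let $G''=((1-\Delta)I+\cJ(M+\beta W))^{-1}$. The difference $G''-G'$ has rank at most $2p$ and norm at most $4$. Therefore
\[
\frac{2D_{1-\Delta}(M+\beta W)}{1-\Delta}=\Tr G''\le t+8p\le2D+C\gamma\bar D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
Put $\zeta=\eta/(2J)$, $\rho_u=(1+\tau^{-1/3})^u\rho$ and $Y_u=\sqrt{\zeta r/\rho_{u-1}}\,W_u$. Then $\sum_uY_u=\eta\sqrt{r/m}\,V$. We first show that
\begin{equation}\label{eq:round}
Y_u:(\rho_{u-1},\ \eta-(u-1)\zeta)\to(\rho_u,\ \eta-u\zeta)\quad\text{with error }(C/\tau)^{k/2}.
\end{equation}

Let $M$ be regular with the first pair of parameters, and let $\gamma=c\tau^{-1/3}$ with $c$ small. Consider $\omega^*=(1+\gamma)^i(\eta-u\zeta)$ for an integer $i\ge0$. If $\rho_{u-1}\omega^*\ge r$, then $D_{\omega^*}(M+Y_u)\le\rho_{u-1}\omega^*$ trivially. Otherwise, put $\omega=\omega^*+\zeta$ and apply Lemma \ref{l:step} to $M/\omega$, with
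\[
\bar D=\rho_{u-1}\omega\le2r,\qquad\beta^2=(\zeta/\omega)\,r/\bar D .
\]
This is allowed because $\zeta/\omega\le1/J=\theta$. With $x=D_\omega(M)/\bar D\in[0,1]$ we have $\Delta=\zeta x/\omega$, and the lemma gives
\[
D_{\omega^*}(M+Y_u)\le D_{\omega-\zeta x}(M+Y_u)\le\rho_{u-1}(\omega-\zeta x)(x+C\gamma)\le(1+C'\gamma)\rho_{u-1}\omega^*.
\]
The last step uses that $x(\omega-\zeta x)$ increases on $[0,1]$.

Since $\mu r\le m/\tau$, we have $\alpha\le2(1+\gamma)^{-i}/\tau$. So the failure probabilities, summed over $i$, are at most $C\tau^{1/3}(C\tau^{-2/3})^k\le(C/\tau)^{k/2}$. By monotonicity, the scales between grid points cost another factor $1+\gamma$. This proves \eqref{eq:round}.

For both choices of $k$, the error in \eqref{eq:round} is at most $CK^{-12}$. Also $J=O(L^2)$ and $\tau\ge L^{30}$. Composing the $J$ steps, we get for large $K$ that
\begin{equation}\label{eq:unclipped}
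\eta\sqrt{r/m}\,V:(\rho,\eta)\to\big((1+\tfrac12\tau^{-1/4})\rho,\ \eta/2\big)\quad\text{with error }K^{-2}.
\end{equation}

It remains to account for the last factor in $Y$. We have $\|V\|^2\le JN$. This factor replaces each singular value $s$ of $V$ by a nonnegative number between $s(1-(s/\nu)^{40})$ and $s\exp(-(s/\nu)^{40})\le\nu$. This proves the bound on $\|Y\|$, and shows that
\[
\|Y-\eta\sqrt{r/m}\,V\|_F\le\eta\sqrt{r/m}\;\nu^{-40}\,\|V\|_{S_{82}}^{41}.
\]

View $V$ as a linear function of all its signs. It is $1$-Lipschitz in the spectral norm and, by \eqref{eq:M3}, $\mu\sqrt r$-Lipschitz in the Frobenius norm. Hence it is $(\mu^2r)^{1/82}$-Lipschitz in $S_{82}$. For independent signs, \eqref{eq:talagrand} and \eqref{eq:khintchine} bound the $L_{82L}$ norm of $\|V\|_{S_{82}}$ by
\[
Cr^{1/82}\big(1+\sqrt L\,\mu^{1/41}\big)\le2Cr^{1/82},
\]
because $\mu\le1/\tau\le L^{-30}$. This moment is the same for our signs, as $k(q+1)\ge82L$. So, with probability at least $1-K^{-2}$,
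\[
\|Y-\eta\sqrt{r/m}\,V\|_F\le CC_*^{-40}\,\eta\sqrt m\cdot m/r .
\]
For $\omega\ge\eta/2$ we have $\omega\sqrt{\rho\omega}\ge\eta\sqrt m/3$. By Lemma \ref{l:basic}(a), if $C_*$ is large, the density in \eqref{eq:unclipped} grows by a factor of at most $1+m/(20r)$. It therefore stays below $\rho^+$.
\end{proof}

\section{Lifting through a Sketch.}\label{s:lift}

The next proposition has one case for the leaves of the tree and one for the other nodes. In it, $n$ is an arbitrary ambient dimension.

\begin{proposition}\label{p:lift}
There is an integer $a\ge100$ such that the following holds for all large powers of two $K$. Let $r\le n$ be powers of two, and let $m=\rho\eta\ge1$ and $\Omega=r/m\in[K^{a-1},K^a]$. Let $\rho'\ge\rho$ and $\eta/K\le\eta'\le\eta$. Let $Y$ be an $r\times r$ random matrix such that
\[
Y:\big((1+K^{-1/2})\rho,\ \eta\big)\to(\rho',\eta')\quad\text{with error }p .
\]
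Assume one of the following.
\begin{enumerate}
\item[(L)] $h=4K$, and $\|Y\|\le y:=K\eta\,\Omega^{11/20}$ always.
\item[(N)] $h=1$ and $Y=\cS^TY_0\cT$, where $\cS$ and $\cT$ are independent isotropic matrices with at most $Km$ rows, and $\|Y_0\|\le y:=K\eta$ always.
\end{enumerate}
Let $S,T$ be $r\times n$ sketches with parameters $(h,m)$, independent of each other and of the matrices above. Then
\[
S^TYT:(\rho,\eta)\to\big((1+K^{-1/2})\rho',\ \eta'\big)\quad\text{with error }p+1/K .
\]
\end{proposition}

\begin{proof}
In case (L), put $\cS=\cT=I$ and $Y_0=Y$. Let $\gamma=1/K$ and $\Lambda=\Omega^{1/10}$. We write $x\lesssim x'$ if $x\le K^Cx'$, where $C$ is an absolute constant that does not depend on $a$. We take $a$ so large that every bound $x\lesssim\Omega^{-1/25}x'$ obtained below implies $x\le\gamma x'$.

We say that an event holds \emph{typically} if it has probability $1-O(K^{-4})$. By Markov's inequality, a nonnegative random variable is typically $\lesssim$ its mean. We will intersect $O(K^2)$ such events, at a total cost below $1/K$.

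Let $M$ be $(\rho,\eta)$-regular. By Remark \ref{r:generic}, we may assume that $B=M^{-1}$ and $B'=(M+S^TYT)^{-1}$ exist.

\smallskip\emph{Step 1: the sketched problem.}
At each scale $\omega=(1+\gamma)^i\eta$, $i\ge0$, apply Lemma \ref{l:basic}(b), the first bound of Lemma \ref{l:sketch} with $D=\rho\omega$, and Chebyshev's inequality. We get $d_\omega(TB)\le(1+\gamma)\rho\omega$ at all these scales, except with probability
\[
\sum_i\frac{2m^2}{\gamma^2r\rho\omega}\le\frac{4K^3}\Omega .
\]
Repeat the argument with $S$ and $(TB)^T$. Typically, $\hat B=TBS^T$ then satisfies $d_\omega(\hat B)\le(1+\gamma)^4\rho\omega$ for all $\omega\ge\eta$.

Condition on such $S,T$. If $\hat B$ is invertible, then \eqref{eq:woodbury} and the hypothesis on $Y$ show that, with probability at least $1-p$,
\begin{equation}\label{eq:inner}
d_\omega(TB'S^T)\le\rho'\omega\qquad\text{for all }\omega\ge\eta'.
\end{equation}
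If $\hat B$ is singular, apply the hypothesis to $(\hat B+tI)^{-1}$ and let $t\to0$. The conclusion passes to the limit because $I+Y\hat B$ is invertible and $TB'S^T=\hat B(I+Y\hat B)^{-1}$.

\smallskip\emph{Step 2: two inequalities.}
Let $\mathbf B$ have $n$ rows and be independent of $(T,\cT)$. Suppose that $\omega_0\ge\eta$ and $d_{\omega_0}(\mathbf B)\lesssim D_0:=\rho\omega_0$. The matrix $Z=\omega_0\mathbf B(I+\omega_0^2\mathbf B^T\mathbf B)^{-1/2}$ has $\|Z\|\le1$ and $\|Z\|_F^2=d_{\omega_0}(\mathbf B)$. After an invertible linear change of variable $u\mapsto z$, the vector $x=\mathbf Bu$ equals $Zz$, and $\|z\|^2=\|x\|^2+\|u\|^2/\omega_0^2$. By Lemma \ref{l:sketch}, typically
\begin{equation}\label{eq:lower}
\|Tx\|^2\ge\|x\|^2-\gamma\big(\|x\|^2+\|u\|^2/\omega_0^2\big)
\end{equation}
up to codimension $\lesssim D_0^3/r^2$ in case (L), and $\lesssim D_0^2/r$ in case (N). Since $\E\|\cT TZ\|_F^2=\|Z\|_F^2$, typically also
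\begin{equation}\label{eq:upper}
\|\cT Tx\|^2\le\Lambda^2\big(\|x\|^2+\|u\|^2/\omega_0^2\big)
\end{equation}
up to codimension $\lesssim D_0/\Lambda^2$.

In the remaining steps, we fix a scale $\omega=(1+\gamma)^i\eta'$ and put $D=\rho\omega\ge m/K$. We will show that $d_\omega(B')\le(1+C\gamma)\rho'\omega$. By monotonicity in $\omega$, this proves the proposition for large $K$. Randomness will be needed only when $D\le Kr$, and there are at most $K^2$ such scales.

\smallskip\emph{Step 3: fine scales.}
Suppose that $D\le m\Omega^{4/5}$ in case (L), or $D\le K^2m$ in case (N). Choose $\omega_0=D_0/\rho$ and a number $j\ge\rank Y$ as follows:
\[
\text{(L)}\quad D_0=r^{3/5}D^{2/5},\quad j=r;\qquad\qquad\text{(N)}\quad D_0=j=m\Omega^{2/5}.
\]
Let $F$ be either $I$ or $S^T$, and let $\mathbf B=B\,[\,F,\ S^T\cS^T\,]$. By Lemma \ref{l:basic}(b) and isotropy, $\E\,d_s(\mathbf B)\le2\rho s$ for each $s\ge\eta$. So Step 2 typically applies at any given scale $s\geq\eta$. For any vector $v$, the vector $x=B'Fv$ satisfies
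\[
x=\mathbf Bu,\qquad\text{where }u=(v,w)\text{ and }w=-Y_0\cT Tx .
\]
The map $v\mapsto u$ is linear, so an inequality that holds up to codimension $b$ in $u$ does so in $v$.

We claim that
\begin{equation}\label{eq:source}
\|u\|^2\le2\|v\|^2+\omega_0^2\big(\|x\|^2+\|Tx\|^2\big).
\end{equation}
In case (L), this holds for all $v$, because $\|w\|\le y\|Tx\|$ and $y\lesssim\Omega^{-1/20}\omega_0$. In case (N), apply \eqref{eq:upper} at the scale $2y\Lambda$. It gives $\|w\|^2\le y^2\Lambda^2\|x\|^2+\|u\|^2/4$ up to codimension $\lesssim m/\Lambda$. Since $y\Lambda\lesssim\Omega^{-3/10}\omega_0$, \eqref{eq:source} holds up to the same codimension.

Substituting \eqref{eq:source} into \eqref{eq:lower}, we find that
\[
\|B'Fv\|^2\le(1+4\gamma)\|TB'Fv\|^2+\|v\|^2/\omega_0^2
\]
up to some codimension $b$. Here $b\lesssim D_0^3/r^2$ in case (L), and $b\lesssim D_0^2/r+m/\Lambda$ in case (N). By the min-max principle,
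\[
\sigma_{i+b}(B'F)^2\le(1+4\gamma)\sigma_i(TB'F)^2+\omega_0^{-2}\qquad\text{for all }i\geq1 .
\]

We use this for the first $2j$ singular values of $B'F$. For the others, apply Lemma \ref{l:basic}(c) at the scale $j/(2\rho)\ge\eta$. It gives $B=B_0+B_1$ with $\rank B_0\le j$ and $\|B_1\|_F^2\le4\rho^2/j$. Then $B'F-B_1F$ has rank at most $2j$, and therefore
\[
d_\omega(B'F)\le(1+4\gamma)d_\omega(TB'F)+b+2jD^2/D_0^2+\omega^2\|B_1F\|_F^2 .
\]
Typically the last term is $\lesssim D^2/j$. In case (L), each of the last three terms is $\lesssim D(D/r)^{1/5}\le D\Omega^{-1/25}$. In case (N), each is $\lesssim D\Omega^{-1/10}$. Hence
\[
d_\omega(B'F)\le(1+4\gamma)d_\omega(TB'F)+\gamma D .
\]
With $F=S^T$, this bounds $d_\omega(B'S^T)$ in terms of $d_\omega(TB'S^T)$. The hypotheses are symmetric under transposition. The transposed statement with $F=I$ bounds $d_\omega(B')$ in terms of $d_\omega(B'S^T)$. Together with \eqref{eq:inner}, these give $d_\omega(B')\le(1+C\gamma)\rho'\omega$.

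\smallskip\emph{Step 4: coarse scales.}
All remaining scales have $\omega\ge\eta$, so $d_\omega(B)\le D$. If $D\ge K^2m$ in case (N), or $D\ge Kr$ in case (L), then $\rank Y\le\gamma D$ and Lemma \ref{l:basic}(a) suffices.

We are left with case (L) and $m\Omega^{4/5}<D<Kr$. Take $\mathbf B=B\,[\,I,\ S^T/\Lambda\,]$. By Lemma \ref{l:basic}(b), $d_\omega(\mathbf B)$ is at most $D$ plus a nonnegative random variable of mean at most $D/\Lambda^2$. So typically $d_\omega(\mathbf B)\le(1+\gamma)D$. Now $x=B'v$ equals $\mathbf Bu$, where $u=(v,w)$ and $w=-\Lambda YTx$. We have $y\Lambda^2\lesssim\Omega^{-1/20}\omega$. So \eqref{eq:upper} with $\omega_0=\omega$ gives
\[
\|w\|^2\le\gamma\big(\omega^2\|x\|^2+\|u\|^2\big)
\]
up to codimension $\gamma D$. On that subspace,
\[
\frac{\omega^2\|B'v\|^2}{\omega^2\|B'v\|^2+\|v\|^2}\le\frac1{1-\gamma}\cdot\frac{\omega^2\|\mathbf Bu\|^2}{\omega^2\|\mathbf Bu\|^2+\|u\|^2}.
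\]
The min-max values of these two quotients are $\phi(\omega^2\sigma_i(B')^2)$ and $\phi(\omega^2\sigma_i(\mathbf B)^2)$, and $v\mapsto u$ is injective. Therefore $d_\omega(B')\le\gamma D+d_\omega(\mathbf B)/(1-\gamma)\le(1+C\gamma)D$.
\end{proof}

\section{Invertibility and Condition Number.}\label{s:main}

We now return to the model of Sections \ref{s:R1} and \ref{s:R2}.

\begin{proposition}\label{p:R1}
If $C_0$ is large enough, then $\|R_1\|\le C$ always, and $R_1:(n,1)\to(2n,\eta_\ell)$ with error $\delta$.
\end{proposition}

\begin{proof}
\emph{The schedule.}
Suppose that $\rho\le2n$ up to some point of the traversal, and consider a block at scale $\eta_t$ met up to that point. It has $m\ge n\eta_t\ge L^{30}$ and $r\le K^{a+1}m$. In a compressed leaf, $m/r\le2K^{-a}$. In any other leaf, $m/r=1$ for $t=0$ and $m/r\le2^{1-t}$ for $t\ge1$. So the block is well defined. The logarithms of the factors applied to $\rho$ so far, including the next one, sum to at most
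\[
0.3+\ell K^{-a}+\ell K^{-3}+\sum_{t<\ell}(n\eta_t)^{-1/4}+8\ell K^{-1/2}.
\]
For large $C_0$ this is less than $\ln2$. By induction, $n\le\rho\le2n$ throughout.

\emph{The norms.}
Call $\|X\|\,n/r$ the \emph{weight} of an $r\times r$ matrix $X$. By Proposition \ref{p:block}, a block has weight at most $C_*(m/r)^{9/20}$. Passing from $Y_w$ to $S_w^TY_wT_w$ multiplies the weight by at most $h$, and $h>1$ only when $w$ is a compressed leaf. So a block in a compressed leaf contributes at most $4KC_*(2K^{-a})^{9/20}\le1/K$ to the weight of $Y_v$, for each node $v$ containing it. As $\ell\le K$, we conclude that
\begin{equation}\label{eq:weight}
\|Y_v\|\le r_v/n\ \text{ for compressed }v,\qquad\|R_1\|\le1+C_*\sum_{t\ge0}2^{9(1-t)/20}\le C .
\end{equation}

\emph{Regularity.}
We show by induction on the height that each node maps the values of $(\rho,\eta)$ before it is entered to the values after it is left. Blocks do so by Proposition \ref{p:block}, and arrows compose. It remains to check the hypotheses of Proposition \ref{p:lift}, with $K_j$ in place of $K$, at a compressed node $v$ of height $j$. Let $\rho$, $\eta$ and $m=\rho\eta$ be the values on entry. Then $r_v/m\in[K_j^a/2,K_j^a]$, and the node lowers $\eta$ by a factor of at most $K_j$.

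If $v$ is a leaf, it contains at most $L$ blocks, each of norm at most $C_*\eta(r_v/m)^{11/20}$. So (L) holds.

Otherwise, $v$ has $b\le a+1$ children $w$, all compressed. Let $\cS$ and $\cT$ be the vertical stacks of the matrices $S_w/\sqrt b$ and $T_w/\sqrt b$, and let $Y_0=b\bigoplus_wY_w$. Then $Y_v=\cS^TY_0\cT$, and $\cS,\cT$ are independent and isotropic. We have $r_w\le K_{j-1}^an\eta\le K_{j-1}^am$, and hence $\|Y_w\|\le K_{j-1}^a\eta$ by \eqref{eq:weight}. Since $bK_{j-1}^a\le K_j$, (N) holds.

The errors of all blocks and nodes sum to at most $5\ell/K\le\delta$.
\end{proof}

\begin{proposition}\label{p:R2}
If $M$ is $(2n,\eta_\ell)$-regular, then with probability at least $1-2\delta$ we have $\|R_2\|\le C$ and $s_n(M+R_2)\ge c\delta/n$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{s:R2}. By Remark \ref{r:generic}, we may assume that $B=M^{-1}$ and $B'=(M+R_2)^{-1}$ exist. By Lemma \ref{l:basic}(c), $B=B_0+B_1$ with $\rank B_0\le2m$, $\|B_1\|\le1/\eta$ and $\|B_1\|_F^2\le2m/\eta^2$. By Lemma \ref{l:dense}, the following hold with probability at least $1-7/K\ge1-\delta$:
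\begin{itemize}
\item $\|TB_1\|$, $\|B_1S^T\|$ and $\|TB_1S^T\|$ are at most $C/\eta$;
\item $\|S\|$ and $\|T\|$ are at most $C(1+\sqrt{n/r})$, and hence $\|R_2\|\le C$;
\item $\|Tx\|\ge\|x\|/2$ on the range of $B_0$, and $\|Sx\|\ge\|x\|/2$ on the range of $B_0^T$.
\end{itemize}
Condition on such $S,T$. By \eqref{eq:woodbury} and Lemma \ref{l:gauss}, with probability at least $1-\delta$,
\[
\|TB'S^T\|\le Cr/(\eta\delta)\le Cn/\delta .
\]
If $TBS^T$ is singular, this follows by the limit used for \eqref{eq:inner}.

Let $\|v\|=1$ and $x=B'S^Tv$. Then $x=x_0+x_1$, where $x_i=B_iS^T(v-\eta ZTx)$. Hence
\[
\|x\|\le2\|Tx_0\|+\|x_1\|\le2\|Tx\|+2\|Tx_1\|+\|x_1\|\le C(\|Tx\|+1/\eta).
\]
Since $1/\eta\le n$, we get $\|B'S^T\|\le Cn/\delta$.

Next let $\|v\|=1$ and $x=B'^Tv$. Then $x=x_0+x_1$, where $x_i=B_i^T(v-\eta T^TZ^TSx)$. The same computation with $S$ in place of $T$ gives $\|x\|\le C(\|Sx\|+1/\eta)$. As $\|Sx\|\le\|B'S^T\|$, we conclude that $\|B'\|\le Cn/\delta$.
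\end{proof}

\begin{proof}[Proof of Theorem \ref{t:technical}]
First let $n$ be a power of two. If $n<2L^{30}$, take the matrix of Lemma \ref{l:gauss} in dimension $n$, which needs $L^{O(1)}$ bits and operations. Otherwise, apply Propositions \ref{p:R1} and \ref{p:R2} with $\delta/3$ in place of $\delta$. Every matrix is $(n,1)$-regular, so $R=(R_1+R_2)/C$ has the required property.

For other $n$, construct $R'$ in the next power of two, $n'<2n$, and let $R$ be its upper left $n\times n$ block. The claim follows because $R'$ has finitely many values and $s_{n'}((M\oplus tI)+R')\to s_n(M+R)$ as $t\to\infty$.

We now count the bits.
\begin{itemize}
\item A block uses $O(Jkq\log N)=O(k^2L^3)$ bits. Only $O(L)$ blocks have $k>2$, so all blocks together use $O(L^3\log n+L^6)$ bits.
\item If $w$ is a compressed child of a node $v$ of height $j$, its sketches have $r_v/m\le K_j^{a+1}$ and use $O(L_j)$ bits. There are $O(1+\ell/L_j)$ such $w$, and $O(L)$ heights. So all sketches use $O(L\log n+L^2)$ bits.
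\item The matrix $R_2$ uses $O(L\log n)+L^{O(1)}$ bits.
\end{itemize}
Since $L=O(\log(\log(n)/\delta))$, the total is as claimed.

To apply $R$ or $R^T$ to a vector, we apply each of the $O(\log n)$ blocks and sketches once, together with $R_2$. By Lemma \ref{l:mixing}, each of these takes $nK^{O(1)}$ operations.
\end{proof}

\section{Optimality.}\label{s:optimal}

\subsection{The number of random bits.}

\begin{proof}[Proof of Theorem \ref{t:optimal}(i)]
Let $R$ be given by Theorem \ref{t:technical} with failure probability $\delta/4$, and let $s=c\delta/(4n)\le1$ be its bound on $s_n$. To each $M$ associate $U=(I+MM^T)^{-1/2}$ and $V=UM$, so that $UU^T+VV^T=I$. Then $s_n(M+R)\ge s_n(V+UR)$. Conversely, if $B'=(M+R)^{-1}$, then
\[
(V+UR)^{-1}=B'U^T+(I-B'R)V^T .
\]
So, with probability at least $1-\delta/4$, we have $\|R\|\le1$ and $s_n(V+UR)\ge s/3$. Call such an outcome \emph{good} for $(U,V)$.

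The set of these pairs has an $(s/12)$-net, in the spectral norm of each component, of size at most $(C/s)^{2n^2}$. Draw $N$ independent copies of $R$. For a fixed net point, the probability that more than $\delta N$ of them are not good is at most $(e/4)^{\delta N}$. So for a power of two $N=O(\delta^{-1}n^2\log(n/\delta))$, with probability at least $1-2^{-n^2}$, this happens for no net point. Fix such a list. For every $M$, a uniform member $R$ of the list has $\|R\|\le1$ and $s_n(M+R)\ge s/6$ with probability at least $1-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:optimal}(ii)]
Suppose that there are $N$ equally likely seeds, and take $k=\min\{N,\lfloor n/2\rfloor\}$ of them. Those with $\|R_i\|>1$ fail for every input. For the others, choose orthonormal vectors $x_i$, one after another, so that the vectors $R_ix_i$ are mutually orthogonal. This imposes fewer than $n$ linear conditions on each $x_i$. Let $y$ be a unit vector orthogonal to all $R_ix_i$, and $z$ a unit vector orthogonal to all $x_i$. Then
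\[
A=yz^T-\e\sum_iR_ix_ix_i^T
\]
has norm $1$, and $(A+\e R_i)x_i=0$. Hence $k/N\le\delta<1$, which forces $N\ge\lfloor n/2\rfloor/\delta$.
\end{proof}

\subsection{The condition number.}

\begin{lemma}\label{l:upper}
There is a constant $c_1>0$ with the following property. Let $d\ge C$, let $G$ be a $d\times d$ standard Gaussian matrix, and let $\|F\|\le f:=c_1\sqrt d$. Then for $0<t\le1$,
\[
\Pb\big(\|G\|\le C\sqrt d\ \text{ and }\ s_d(G+F)\le Ct/\sqrt d\big)\ge ct .
\]
\end{lemma}

\begin{proof}
For a standard Gaussian vector $g$, a fixed vector $b$ and a fixed matrix $X\ne0$, we have $\Pb(\|X(g+b)\|\le s\|X\|_F)\le Cs$. This follows from Anderson's inequality and the Laplace transform of $\|Xg\|^2$. Consequently,
\begin{equation}\label{eq:smallball}
\E\|X(g+b)\|^{-1/2}\le C\|X\|_F^{-1/2}.
\end{equation}

For $e\in\{0,1\}$, let $u_{j,e}$ be the supremum of $\E\|M^+\|_F^{-1/2}$ over all $(j+e)\times j$ standard Gaussian matrices $M$ shifted by a matrix of norm at most $f$. Here $M^+$ is the pseudoinverse. Let $\Pi_i$ project onto the orthogonal complement of all columns of $M$ other than the $i$th, so that $\rank\Pi_i\le2$. We claim that
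\begin{equation}\label{eq:deloc}
\E\|\Pi_ib\|^{1/2}\le C\|b\|^{1/2}u_{j-1,e}\qquad\text{for every fixed vector }b .
\end{equation}
By rotation and scaling, assume that $b$ is the first coordinate vector. Delete column $i$ of $M$, and split the result into its first row $y^T$ and the remaining rows $X$. Then $\|\Pi_ib\|^{-2}=1+\|y^TX^+\|^2$, and \eqref{eq:smallball} gives the claim.

The negative second moment identity \cite{TV10} states that $\|M^+\|_F^2=\sum_i\|\Pi_iM_i\|^{-2}$, where $M_i$ is the $i$th column. By convexity,
\[
\|M^+\|_F^{-1/2}\le j^{-5/4}\sum_i\|\Pi_iM_i\|^{1/2}.
\]
Splitting $M_i$ into its Gaussian part and its shift, and using \eqref{eq:deloc}, we obtain
\[
u_{j,e}\le j^{-1/4}\big(2+f^{1/2}\min\{1,Cu_{j-1,e}\}\big).
\]
For $d/2\le j\le d$ and small $c_1$, this gives $u_{j,e}\le C$ and $u_{j,e}\le Cd^{-1/4}+u_{j-1,e}/2$. Hence $u_{d-1,e}\le Cd^{-1/4}$.

Now write $G+F=[M_1,M']$. Let $z$ be a unit normal to the columns of $M'$, and let $g=\langle z,G_1\rangle$. By \eqref{eq:deloc} with $e=0$, we have $\E|\langle z,F_1\rangle|^{1/2}\le C$. By \eqref{eq:smallball}, $\E\|M'^+M_1\|^{-1/2}\le Cu_{d-1,1}$. So with probability at least $1/2$,
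\[
|\langle z,F_1\rangle|\le C,\qquad\|M'^+M_1\|\ge c\sqrt d,\qquad\|G-g\,ze_1^T\|\le C\sqrt d .
\]
This event is independent of the standard Gaussian variable $g$. On it, $|g+\langle z,F_1\rangle|\le t$ with conditional probability at least $ct$. In that case $\|G\|\le C\sqrt d$, and the vector $x=(1,-M'^+M_1)$ satisfies $\|(G+F)x\|\le t$ and $\|x\|\ge c\sqrt d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:optimal}(iii)]
Let $d=n-1$, let $G$ and $f$ be as in Lemma \ref{l:upper}, and let $A=1\oplus\sigma G$ with $\sigma=2\e/f$. If $\e$ is small, then $\|G\|\le C\sqrt d$ implies $\|A\|=1$.

Fix $R$ with $\|R\|\le1$. The Schur complement of the first entry of $A+\e R$ is $\sigma(G+F)$, where $F$ depends only on $R$ and $\|F\|\le f$. Its inverse is a block of $(A+\e R)^{-1}$. Also $\|A+\e R\|\ge1/2$. By Lemma \ref{l:upper}, with probability at least $ct$ over $G$,
\[
\|A\|=1\qquad\text{and}\qquad\kappa(A+\e R)\ge c'n/(\e t).
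\]
An outcome with $\|R\|>1$ fails for every input. Averaging over $R$, we find a matrix $A$ of norm $1$ such that, with probability at least $ct$, either $\|R\|>1$ or $\kappa(A+\e R)\ge c'n/(\e t)$. Taking $t=2\delta/c$ completes the proof.
\end{proof}

\end{document}
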